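# A finite topological phase of gravity with an action bounded from below

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, we solve the $SO(4)$ topological Yang-Mills model that Sadovski and Sobreiro proposed as a symmetry-restored phase of gravity, and for which they found seven independent renormalizations. Their gauge condition admits no propagators, and we classify those that do. In each of them, the model needs no counterterms, and its perturbation series converges around any regular instanton on a closed 4-manifold, even after the topological symmetry is broken. In the doubly self-dual gauge, the resulting exact action of the vierbein has all Einstein metrics as critical points. For positive Newton and cosmological constants, it also obeys a topological lower bound, attained by de Sitter space, so it has no conformal factor problem. Its linear response around de Sitter space is that of General Relativity plus a contact term.

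**Contents.** 1. Introduction; 2. $SO(4)$ topological Yang-Mills theory; 3. Broken phase of gravity; 4. Finiteness; 5. Conclusions.

## 1 Introduction

Topological Yang-Mills (TYM) theory [1, 2] has no local degrees of freedom and a very mild ultraviolet behavior. This has long suggested that General Relativity (GR) is the broken phase of a theory of this kind. Mielke [3] pursued the idea with double duality of the curvature as a BRST gauge constraint. Recent work includes spontaneous BRST breaking in TYM-Higgs models [4], and a derivation of Euclidean gravity from BF theory, up to a non-local correction of order $\hbar$ [5].

Sadovski and Sobreiro [6] coupled $SO(4)$ TYM theory to a doublet of Symanzik sources. At the physical value of the sources, the classical action becomes that of Lovelock-Cartan gravity. On $\mathbb R^4$, their Ward identities allow seven counterterms, which are not evaluated. Their link to gravity is made before gauge fixing, so the broken phase of the quantized model was left open. Without these sources, TYM theory on $\mathbb R^4$ is known to be tree-level exact in the self-dual Landau gauge [7, 8]. Localization on instantons beyond the topological observables is the theme of [9].

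A Euclidean theory of gravity also faces the conformal factor problem: the Einstein-Hilbert action is unbounded from below [10]. Alexander, Isichei and Magueijo [11] observed that the first-order action is bounded along conformal rescalings at fixed connection. It is still unbounded on the full field space, which contains the torsion-free configurations. Krasnov's chiral pure connection action [12] has a semi-definite Hessian on half-conformally-flat Einstein backgrounds [13], and Fine, Krasnov and Panov proved that it obeys a topological bound [14]. Their functional is defined only for definite connections. For $\Lambda>0$, the only closed Einstein manifolds it reaches are $S^4$ and $\mathbb{CP}^2$ [14].

In this work, we solve the model of [6] and show that its broken phase is free of this problem. In Section 2, we review the model and classify its admissible gauges. In Section 3, we study the action $W$ of the broken phase in the doubly self-dual gauge. We prove a sharp topological lower bound across the Lovelock-Cartan family, with no definiteness assumption. We also show that every Einstein metric is a critical point, prove a converse for chiral couplings, and compute the linear response. In Section 4, we prove that all loop corrections vanish, in the symmetric and in the broken phase, and that $W$ is the exact result of integrating out the connection and the ghosts. Section 5 contains our conclusions and the limits of these results.

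## 2 $SO(4)$ topological Yang-Mills theory

### 2.1 Mathematical preliminaries

Spacetime is a connected oriented 4-manifold. Unless otherwise stated it is closed, with Euler characteristic $\chi$ and signature $\tau$. All fields are smooth, and wedge products are implicit. Let $e^a$ be an invertible oriented vierbein, with metric $g$, Hodge dual $\star$, and volume form $v=e^0e^1e^2e^3$. Let $\omega$ be an independent $SO(4)$ connection with curvature $R$, and let $*$ be the Hodge dual on $\mathfrak{so}(4)$.

The splitting $\mathfrak{so}(4)=\mathfrak{so}(3)\oplus\mathfrak{so}(3)$ decomposes $\omega$ into two connections $A_\pm$, with covariant derivatives $D_\pm$. For $i=1,2,3$, define

$$\Sigma^i_\pm=e^0e^i\pm\tfrac12\epsilon^{ijk}e^je^k,\qquad F^i_\pm=R^{0i}\pm\tfrac12\epsilon^{ijk}R^{jk}. \tag{1}$$

Then $\Sigma^i_\pm\Sigma^j_\pm=\pm2\delta^{ij}v$ and $\Sigma_+^i\Sigma_-^j=0$. The curvature consists of four real $3\times3$ matrices,

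$$F_\pm=M_\pm\Sigma_\pm+N_\pm\Sigma_\mp . \tag{2}$$

On $M_+,N_+,N_-,M_-$, the pair $(\star,*)$ has eigenvalues $(+,+)$, $(-,+)$, $(+,-)$, $(-,-)$, respectively. We write $\langle M,M'\rangle=\operatorname{tr}(M^TM')$ and $\|M\|^2=\int\langle M,M\rangle v$.

A variation $\delta e^a=u^a{}_be^b$ has a trace part $\sigma\delta^a_b$, an antisymmetric part, and a symmetric trace-free part $u_0$. It acts as

$$\delta\Sigma_+=(2\sigma+r_+)\Sigma_++U\Sigma_-,\qquad \delta\Sigma_-=(2\sigma+r_-)\Sigma_-+U^T\Sigma_+,\qquad \delta v=4\sigma v. \tag{3}$$

The antisymmetric matrices $r_\pm$ parametrize the antisymmetric part. The map $u_0\mapsto U(u_0)$ is the usual isomorphism from trace-free symmetric tensors onto $3\times3$ matrices. At fixed $\omega$, and at a point where $N_\pm=0$, equations (2) and (3) give

$$\delta M_\pm=-M_\pm(2\sigma+r_\pm),\qquad \delta N_+=-M_+U,\qquad \delta N_-=-M_-U^T. \tag{4}$$

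We use three standard facts [14, 15, 16].

i) $D_\pm\Sigma_\pm=0$ is an algebraic equation for $A_\pm$. Its unique solution is the corresponding half of the Levi-Civita connection $\omega(e)$.

ii) For $\omega=\omega(e)$,

$$M_\pm=C_\pm+\tfrac1{12}\mathrm{Scal},\qquad N_+=N_-^T=U\!\left(\tfrac12\mathrm{Ric}_0\right), \tag{5}$$

where $C_\pm$ are the symmetric trace-free halves of the Weyl tensor, and $\mathrm{Ric}_0$ is the trace-free Ricci tensor.

iii) For any $\omega$, Chern-Weil theory gives

$$\|M_\pm\|^2-\|N_\pm\|^2=2\pi^2k_\pm,\qquad k_\pm\equiv2\chi\pm3\tau . \tag{6}$$

### 2.2 Symmetries and dynamics

The topological BRST operator acts as

$$s\omega=\psi-Dc,\quad sc=\phi-c^2,\quad s\psi=-D\phi-[c,\psi],\quad s\phi=-[c,\phi].$$

The model of [6] contains two external adjoint 2-forms, with $sY=X$ and $sX=0$. Its action is $S_{\rm TG}+S_{\rm sb}$, where

$$S_{\rm TG}=\int\operatorname{tr}(g_1R^2+g_2RR^*),\qquad S_{\rm sb}=s\int\operatorname{tr}\left[Y(PR+P'X)\right], \tag{7}$$

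with $P=g_3+g_4\star+g_5*+g_6\star*$ and $P'=g_7+g_8\star+g_9*+g_{10}\star*$. By (6), $S_{\rm TG}=t_+k_++t_-k_-$, with constants $t_\pm$ linear in $g_1$ and $g_2$.

The symmetry is broken by setting $Y=0$ and $X^{ab}=\mu^2e^ae^b$. Then $S_{\rm sb}$ becomes

$$S_{\rm LC}=\int\left(\lambda-\alpha_+\operatorname{tr}M_+-\alpha_-\operatorname{tr}M_-\right)v . \tag{8}$$

Up to fixed numerical factors, $\alpha_\pm$ is $\mu^2[(g_4+g_5)\pm(g_3+g_6)]$ and $\lambda$ is $\mu^4(g_8+g_9)$. We assume $\alpha\equiv\alpha_++\alpha_-\neq0$, and set

$$G=\frac1{4\pi\alpha},\qquad \kappa=\frac{\Lambda}{3}=\frac{2\lambda}{3\alpha}. \tag{9}$$

By (5), $S_{\rm LC}[e,\omega(e)]$ equals $S_{\rm EH}=-\frac1{16\pi G}\int(\mathrm{Scal}-2\Lambda)v$. The difference $\alpha_+-\alpha_-$ multiplies the Holst term.

We call the case $\alpha_-=0$ *chiral*. It needs no tuning of the $g_i$, since it also results from giving a physical value only to the self-dual half of $X$.

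### 2.3 Admissible gauges

Let $\Pi$ be a constant linear combination of $1,\star,*,\star*$. Choose a reference connection $\omega_0$ with $\Pi R_0=0$, and write $\omega=\omega_0+a$. The Landau-type gauge fixing action is

$$S_{\rm GF}=s\int\operatorname{tr}\left(\bar c\,D_0\!\star a+\bar\phi\,D_0\!\star\psi+\bar\chi\,\Pi R\right). \tag{10}$$

Here $s\bar c=b$, $s\bar\phi=\bar\eta$, $s\bar\chi=B$, and $\bar\chi$ and $B$ take values in the image of $\Pi$. We call the gauge *admissible* if propagators exist, that is, if the flat-space kinetic operator is invertible at every momentum $p\ne0$.

The condition $\Pi R=0$ sets some of the four blocks in (2) to zero. Fix one chirality and one color component of $a$. If exactly one block of that chirality is set to zero, the linearized conditions have the symbol

$$a\mapsto\left(p\cdot a,\ (p\wedge a)^\pm\right)\in\mathbb R\oplus\mathbb R^3 .$$

Since $|(p\wedge a)^\pm|^2=\frac12|p\wedge a|^2$, this map is injective, hence bijective. If no block is set to zero, the symbol has a three-dimensional kernel. If both are, it has a three-dimensional cokernel. The ghost sector involves the same symbol and the scalar Laplacian, as Section 4.1 makes explicit. Therefore, *there are exactly four admissible gauges:*

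$$R=\star R,\qquad R=-\star R,\qquad R=\star R^*,\qquad R=-\star R^* . \tag{11}$$

The extended gauges of [6] have $\Pi=1\pm(\star+*+\star*)$. On $(M_+,N_+,N_-,M_-)$, their eigenvalues are $(4,0,0,0)$ and $(-2,2,2,2)$. The first leaves the transverse part of $A_-$ without a kinetic term. The second leaves an unfixed gauge freedom in the multipliers. Neither is admissible, so we keep the model (7) and replace its gauge condition.

Once $s$ is broken, different gauges in (11) define different theories. Three of them force $M_+=0$ or $M_-=0$, which by (5) excludes the Levi-Civita connection of every Einstein metric with $\Lambda\ne0$. The remaining one is the *doubly self-dual* (DSD) gauge,

$$R=\star R^*\iff N_+=N_-=0 . \tag{12}$$

It is satisfied by the Levi-Civita connection of every Einstein metric [15]. We adopt it in Section 3, while Section 4 covers all four gauges.

A solution of $\Pi R=0$ is called *regular* if $\Pi D$ is onto and $D$ has no kernel on adjoint 0-forms. This is the usual condition for a smooth point of the instanton moduli space. It holds for the round $S^4$ [15].

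## 3 Broken phase of gravity

Let $\mathcal D$ be the set of pairs $(e,\omega)$ satisfying (12), and define

$$W\equiv S_{\rm LC}\big|_{\mathcal D}. \tag{13}$$

Section 4 proves that the quantized model gives each regular point of $\mathcal D$ the exact weight $e^{-S_{\rm TG}-W}$. The Landau condition only selects a representative of each local $SO(4)$ orbit. For given $e$, it fixes $\omega$ locally, up to finitely many moduli. Thus $W$ is a non-local effective action for the vierbein. The arguments of the present section do not rely on Section 4.

### 3.1 A topological lower bound

For $\kappa\ne0$, complete the square in (8), in the manner of MacDowell and Mansouri [17], and use (6):

$$S_{\rm LC}=\sum_\pm\frac{\alpha_\pm}{2\kappa}\left(\|M_\pm-\kappa\|^2-\|N_\pm\|^2-2\pi^2k_\pm\right). \tag{14}$$

For $\alpha_\pm\geq0$ and $\kappa>0$, the only term that can run to $-\infty$ is the one removed by the DSD gauge. The sharp statement is as follows.

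*Let $\lambda>0$. If $\mathcal D$ is not empty, then $k_\pm\ge0$, and everywhere on $\mathcal D$*

$$W\ \ge\ -\frac{3\pi^2}{2\lambda}\left(|\alpha_+|\sqrt{2\chi+3\tau}+|\alpha_-|\sqrt{2\chi-3\tau}\right)^2. \tag{15}$$

*If $\alpha_\pm>0$, equality holds exactly for the round $S^4$ of curvature $\kappa$, with its Levi-Civita connection.*

On $\mathcal D$, equation (6) reads $\|M_\pm\|^2=2\pi^2k_\pm$, so $k_\pm\geq0$. Let $\mathrm{Vol}=\int v$. The Cauchy-Schwarz inequality gives

$$\left|\int\operatorname{tr}M_\pm\,v\right|\le\sqrt{3\,\mathrm{Vol}}\;\|M_\pm\|=\sqrt{6\pi^2k_\pm\mathrm{Vol}} .$$

Hence

$$W\ge\lambda\,\mathrm{Vol}-\sqrt{6\pi^2\,\mathrm{Vol}}\,\sum_\pm|\alpha_\pm|\sqrt{k_\pm}.$$

Minimizing the right-hand side over $\sqrt{\mathrm{Vol}}$ gives (15).

Suppose that $\alpha_\pm>0$ and that equality holds. Then $M_\pm=m_\pm\mathbb 1$ with constants $m_\pm\ge0$, and the volume is optimal only if $\alpha_+m_++\alpha_-m_-=\alpha\kappa$. One of the constants is therefore positive, say $m_+$.

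The Bianchi identity for $F_+=m_+\Sigma_+$ gives $D_+\Sigma_+=0$. By facts i) and ii), $g$ is Einstein, with $\mathrm{Scal}=12m_+$ and $C_+=0$. Evaluating (6) on $\omega(e)$ now shows that $k_->0$, so $m_->0$ as well. The same argument then gives $D_-\Sigma_-=0$, $C_-=0$, and $m_-=m_+=\kappa$. A closed oriented 4-manifold of constant positive curvature is $S^4$. Conversely, the round sphere has $k_\pm=4$ and $W=-3\pi/(G\Lambda)$, which saturates (15). This completes the proof.

The bound can also be made uniform in the topology. If $\alpha_\pm\ge0$, $\kappa>0$ and $t_\pm\ge\pi^2\alpha_\pm/\kappa$, then (14) gives $S_{\rm TG}+W\ge0$ on every closed 4-manifold.

### 3.2 Field equations

We define the critical points of $W$ as the solutions of the field equations of

$$S_B=S_{\rm LC}+\sum_\pm\int\langle B_\pm,N_\pm\rangle v , \tag{16}$$

where $B_\pm$ are the two blocks of the multiplier $B$. At regular points the linearized constraint is onto, so this is the ordinary Lagrange multiplier rule.

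The part of (16) that contains $A_\pm$ is $\mp\frac12\int(\alpha_\pm\Sigma_\pm+B_\pm\Sigma_\mp)^iF^i_\pm$. Varying $B_\pm$ and $A_\pm$, and then $\sigma$, $r_\pm$ and $U$ with the help of (4), we obtain

$$N_\pm=0, \tag{17a}$$
$$D_\pm(\alpha_\pm\Sigma_\pm+B_\pm\Sigma_\mp)=0, \tag{17b}$$
$$\alpha_+\operatorname{tr}M_++\alpha_-\operatorname{tr}M_-=3\alpha\kappa, \tag{17c}$$
$$\alpha_\pm(M_\pm-M_\pm^T)=0, \tag{17d}$$
$$M_+^TB_++B_-^TM_-=0. \tag{17e}$$

*For all couplings, every metric with $\mathrm{Ric}=\Lambda g$ gives a critical point, at which $W=S_{\rm EH}$.* Indeed, take $\omega=\omega(e)$ and $B_\pm=0$. Then (17b) is fact i), (17e) is trivial, and the rest follows from (5). This check is local, so (17) contains every local solution of Einstein's equations.

*Conversely, for chiral couplings, a regular critical point at which $\det M_+\neq0$ on a dense set has $\mathrm{Ric}=\Lambda g$.* When $\alpha_-=0$, equation (17b) gives $D_-(B_-\Sigma_+)=0$. Hence $B_-$ is orthogonal to the image of $\Pi D$, and regularity forces $B_-=0$. Equation (17e) becomes $M_+^TB_+=0$, so $B_+$ vanishes on a dense set, and therefore everywhere. Now (17b) reads $D_+\Sigma_+=0$, so $A_+$ is Levi-Civita. Finally, (17a) gives $\mathrm{Ric}_0=0$, and (17c) gives $\mathrm{Scal}=4\Lambda$.

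This explains how local degrees of freedom appear although the topological gauge condition is never lifted. The nine conditions $N_+=0$ freeze $A_+$ only while the metric is held fixed. Once the vierbein varies, they determine the nine components of its conformal class instead.

For chiral couplings and definite $M_+$, eliminating $e$ turns $W$ into a multiple of the pure connection action. In that case, the converse and the bound (15) reduce to the results of [12, 14].

### 3.3 Linear response of de Sitter space

Let $\alpha_\pm>0$ and $\kappa>0$, and expand around the round $S^4$. There $M_\pm=\kappa$ and $N_\pm=B_\pm=0$. By (14), the quadratic part of $S_{\rm LC}$ is $Q_M-Q_N$, where

$$Q_M=\sum_\pm\frac{\alpha_\pm}{2\kappa}\|\delta M_\pm\|^2,\qquad Q_N=\sum_\pm\frac{\alpha_\pm}{2\kappa}\|\delta N_\pm\|^2 .$$

The quadratic part of $W$ is $Q_M$, restricted to $\delta N_\pm=0$.

*This quadratic form is positive, except on diffeomorphisms and local rotations.* Indeed, if $\delta M_\pm=\delta N_\pm=0$, then $R^{ab}=\kappa e^ae^b$ to first order. The Bianchi identity gives $D_\pm\Sigma_\pm=0$, so the torsion also vanishes to first order. The $\mathfrak{so}(5)$ connection $(\omega,\sqrt\kappa\,e)$ thus remains flat. Since $S^4$ is simply connected, its variation is an infinitesimal $\mathfrak{so}(5)$ gauge transformation. On a flat connection with invertible $e$, this is a diffeomorphism combined with a local rotation.

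Now add the source term $-\frac12\int T^{ab}h_{ab}v$, where $h=\delta g$. Let $h^{\rm GR}$ solve the linearized Einstein equations with stress tensor $T$. *The linearized equations of the broken phase then have a unique solution up to gauge, and its metric is*

$$h_{ab}=h^{\rm GR}_{ab}+\frac{24\pi G}{\Lambda}\left(T_{ab}-\tfrac14g_{ab}T^c{}_c\right). \tag{18}$$

To prove this, choose $\delta e'$ inducing $h^{\rm GR}$, and let $\delta\omega'$ be the variation of $\omega(e)$. The connection $\omega(e)$ solves the connection equation of (8) for every $e$. Hence $(\delta e',\delta\omega')$ is a stationary point of $Q_M-Q_N$ plus the source term. By (5) and Einstein's equations,

$$\delta N'_+=\delta N_-'^{\,T}=U(4\pi G\,T_0),$$

where $T_0$ is the trace-free part of $T$. Define

$$\delta\omega=\delta\omega',\qquad \delta e=\delta e'+\frac{4\pi G}{\kappa}T_0\,e,\qquad B_\pm=-\frac{\alpha_\pm}{\kappa}\,\delta N'_\pm .$$

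By (4), the shift of $\delta e$ leaves $\delta M_\pm$ unchanged and makes $\delta N_\pm=0$. The variation of $Q_N$ therefore vanishes, and the multiplier term reproduces the previous variation of $-Q_N$. These fields thus solve the linearized equations of (16), and their metric is (18).

The difference of two solutions has $\delta N_\pm=0$ and solves the homogeneous equations. Pairing these equations with the difference itself gives $Q_M=0$, so the difference is pure gauge. This completes the proof.

Outside the support of $T$, the gravitational field is that of linearized GR, with Newton's constant (9). The contact term is what reverses the sign of the conformal mode. As a check, set $\kappa=1$ and $h^{\rm GR}=2fg$, with $-\nabla^2f=\nu f$ and $\int f^2v=1$. Then $8\pi G\,T^a{}_a=-6(\nu-4)f$ and $8\pi G\,T_0=-2(\nabla\nabla f)_0$. Bochner's formula gives

$$8\pi G\int T^{ab}h_{ab}\,v=-12(\nu-4)+3\nu(\nu-4)=3(\nu-4)^2 .$$

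The first term is the wrong-sign response of GR, and the second is the contact term.

## 4 Finiteness

Fix any gauge in (11). Spacetime is either $\mathbb R^4$ with $\omega_0=0$, or a closed Riemannian 4-manifold with $\omega_0$ regular. As in [6], the metric and the sources are external. We allow the action $S_{\rm GF}+V$, where $V$ is *any* integrated local polynomial in $a,c,\psi,\phi$, their derivatives, and external sources. It need not be BRST invariant or power-counting renormalizable.

We prove that, *with a BRST invariant regularization, all loop corrections cancel. The connected functional is $V$ evaluated on the solution of the gauge conditions. On a closed manifold, its perturbation series has a non-zero radius of convergence.*

### 4.1 Linear variables

We work in components, and trade $\psi$ and $\phi$ for

$$\theta\equiv sa=\psi-Dc,\qquad \zeta\equiv sc=\phi-c^2 .$$

This change of variables is triangular, with unit Jacobian. Put $x=(a,c)$ and $y=sx=(\theta,\zeta)$, so that $s$ acts linearly.

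In (10), we have $D_0\!\star\psi=D_0\!\star\theta+D_0\!\star Dc$. The first piece contributes $\bar\eta\,D_0\!\star\theta=\pm s(\bar\eta\,D_0\!\star a)$, which is absorbed by shifting $\bar c$ by $\pm\bar\eta$. With $\bar x=(\bar\chi,\bar c,\bar\phi)$, we obtain

$$S_{\rm GF}=s\langle\bar x,f(x)\rangle,\qquad f(x)=\left(\Pi R,\ D_0\!\star a,\ D_0\!\star Dc\right)=Lx+f_1(x). \tag{19}$$

The linear part is $Lx=(\Pi D_0a,\,D_0\!\star a,\,D_0\!\star D_0c)$, and $f_1$ is quadratic.

Sources for $\bar x$ and $s\bar x$ are included by adding to $f_1$ an external field $j$, with $sj$ an independent source. The doublet that [6] couples to $[c,\bar\chi]$ adds to $f_1$ a term linear in $c$. All the other sources of [6] belong to $V$. Collecting $z=(x,y)$, and absorbing signs into the multipliers $\bar z=(s\bar x,\pm\bar x)$, the total action is

$$S_{\rm tot}=\langle\bar z,\,Lz+\Phi(z)\rangle+V(z),\qquad \Phi=(f_1,\,sf_1). \tag{20}$$

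On a closed manifold, regularity and $\Pi D_0D_0=0$ imply that $L$ is onto. Let $K$ be its right inverse with image orthogonal to $\ker L$. The finitely many zero modes $z_0=(m,sm)$, with $m\in\ker L$, are kept as external parameters. On $\mathbb R^4$, $K$ is the inverse of the symbol of $L$.

We regularize by replacing $K$ with the smoothing operator $K_\epsilon=e^{-\epsilon L^\dagger L}K$. On $\mathbb R^4$, we also cut off small momenta. The same $K_\epsilon$ is used for $x$ and for $y$, which preserves $s$.

### 4.2 Cancellation of loops

The Gaussian determinants of $x$ and $y$ cancel, since these fields have the same kinetic operator and opposite statistics. We treat $\Phi$ and $V$, including all sources, as vertices. The counting that follows is of the kind familiar from self-dual Yang-Mills theory [18].

Each propagator joins a $z$ leg to a $\bar z$ leg. A vertex from $\Phi$ has exactly one $\bar z$ leg, and a vertex from $V$ has none. A connected graph with $n_\Phi$ and $n_V$ such vertices therefore has $n_\Phi$ lines. Its number of loops is

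$$n_\Phi-(n_\Phi+n_V)+1=1-n_V . \tag{21}$$

Only two classes of graphs exist.

Graphs with $n_V=1$ are trees rooted at $V$. They sum to $V(z_\epsilon)$, where $z_\epsilon$ is the iterative solution of

$$z=z_0-K_\epsilon\Phi(z). \tag{22}$$

Graphs with $n_V=0$ consist of one oriented ring with trees attached. The rings with $n$ vertices sum to a multiple of the supertrace $\operatorname{str}[(\partial\Phi\,K_\epsilon)^n]$, evaluated at $z_\epsilon$. Here $\partial\Phi$ is the matrix of left derivatives of $\Phi$.

Now $f_1$ does not depend on $y$, and

$$sf_1=y^I\frac{\partial f_1}{\partial x^I}+(\text{terms independent of }y).$$

Hence $\partial\Phi$ is block triangular in $(x,y)$, and both of its diagonal blocks equal $J=\partial f_1/\partial x$. Since $x^I$ and $y^I$ have opposite parity,

$$\operatorname{str}\left[(\partial\Phi\,K_\epsilon)^n\right]=\operatorname{str}_x\left[(JK_\epsilon)^n\right]+\operatorname{str}_y\left[(JK_\epsilon)^n\right]=0 . \tag{23}$$

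The traces exist for every $\epsilon>0$. On $\mathbb R^4$, the cancellation holds for the integrands in momentum space.

The regularized connected functional is therefore exactly $V(z_\epsilon)$. The argument used no property of $V$ except that it contains no multipliers. It thus applies equally to the broken phase, and to insertions of composite operators such as $\psi$ and $\phi$.

### 4.3 Exact solution

It remains to remove the regulator from the trees. On $\mathbb R^4$, at non-exceptional momenta, they contain no integrations. On a closed manifold, $K_\epsilon w\to Kw$ in $C^\infty$ for every smooth $w$, so each tree converges. In the limit, the connected functional is

$$\mathcal W=V(z_*),\qquad z_*=z_0-K\Phi(z_*). \tag{24}$$

This is the stationary value of the classical action (20), and no counterterm has been used. In particular, the analogues of the seven renormalization parameters of [6] vanish, and none of $g_1,\dots,g_{10}$ runs.

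To prove convergence on a closed manifold, work in the Sobolev space $H^k$, with coefficients in a finite Grassmann algebra. For $k\geq3$, this space is a Banach algebra. The map $\Phi$ contains at most one derivative, and $K$ gains at least one. Hence $z\mapsto z+K\Phi(z)$ is a continuous polynomial map of $H^k$. Its derivative at $z=0$ is the identity when the sources in $f_1$ vanish.

By the analytic implicit function theorem, $z_*$ is given by a convergent series when $z_0$ and these sources are small. For large $k$, $V$ is a continuous polynomial on $H^k$, so the series for $V(z_*)$ converges too. No smallness of $X$, $Y$ or the $g_i$ is needed. This completes the proof.

Finally, switch off the sources in $f_1$. By uniqueness, $c_*=\zeta_*=0$. The connections $\omega_m=\omega_0+a_*(m)$ are the solutions of $\Pi R=0$ near $\omega_0$ in Landau gauge, and $\psi_*=s\omega_m$. For the model (7), equation (24) becomes

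$$\mathcal W=t_+k_++t_-k_-+s\int\operatorname{tr}\left[Y\left(PR(\omega_m)+P'X\right)\right]. \tag{25}$$

At the physical value of the sources, this is $S_{\rm TG}+S_{\rm LC}[e,\omega_m]$. In the DSD gauge it equals $S_{\rm TG}+W$, as announced in Section 3. Correlation functions are obtained by integrating the insertions, weighted by $e^{-\mathcal W}$, over $m$ and $sm$.

## 5 Conclusions

In this work, we showed that the topological phase of gravity of [6] is finite and exactly solvable in each of its admissible gauges. This holds on curved spacetimes, around regular instantons, and after the symmetry is broken. A perturbative origin for the Planck scale, through the running of the $g_i$, is therefore excluded in these gauges.

The topological gauge condition survives the breaking, and in the DSD gauge it removes the term that makes the Euclidean gravitational action unbounded. The exact action $W$ keeps every Einstein metric as a critical point, with its Einstein-Hilbert value, and obeys the bound (15). For positive couplings, de Sitter space is its absolute minimum on $S^4$, and no rotation of the conformal factor is needed.

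These results have definite limits. They are Euclidean, and finiteness refers to the connection and the ghosts: we make no claim about loops of the vierbein. The solution (24) is local on the regular part of the moduli space, and we have not treated the integration near its singular points or its ends. The converse in Section 3.2 is proved only for chiral couplings and non-degenerate curvature, so other critical points may exist in general. Lastly, the contact term in (18) is of order $GT/\Lambda$, which is large inside ordinary matter. A realistic coupling to matter would have to cancel it.
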